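\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfencoding=auto]{hyperref}

\title{Identifying an Irreducible Character of the Symmetric Group One Coefficient at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Chow and Paulhus proved that an unknown irreducible character
$\chi_\lambda$ of $S_n$ can be identified from polynomially many of its
values, each of which is easy to compute from~$\lambda$.
We give a short proof with no tableaux and no case analysis.
We encode $\lambda$ as the polynomial with roots $\lambda_i+n-i$.
By a classical formula of Frobenius, the value of the character on a
$k$-cycle reveals the $k$th coefficient of this polynomial
once the earlier coefficients are known.
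The same formula computes the values from~$\lambda$,
and both directions take polynomial time.
Solving one additional linear system reduces the number of queries
to $2\lfloor\sqrt n\rfloor$.
\end{abstract}

\section{Introduction}

Two different irreducible characters $\chi_\lambda$ and $\chi_\mu$
of the symmetric group~$S_n$ must disagree somewhere.
Can we quickly locate a permutation at which they do?
There are too many conjugacy classes to try them all,
and even deciding whether a single character value vanishes
is a hard problem in general~\cite{ipp}.

Chow and Paulhus~\cite{chow-paulhus} showed that the answer is yes,
by solving an identification problem.
An \emph{oracle} holds an irreducible character $f=\chi_\lambda$ of~$S_n$.
We know~$n$ but not~$\lambda$, and a \emph{query} consists of naming
a permutation~$\pi$ and being told~$f(\pi)$.
Their main theorem says that a deterministic algorithm can find~$\lambda$
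with polynomially many queries.
Their algorithm makes $O(n^{3/2})$ adaptive queries,
each of which can be answered in polynomial time from~$\lambda$,
and its correctness rests on a long case analysis
of border-strip tableaux.

We give a short proof of their theorem in the following form.
Write $c_k$ for the cycle $(1\;2\;\cdots\;k)\in S_n$,
so that $c_1$ is the identity.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, for every irreducible character
$f=\chi_\lambda$ of~$S_n$, computes~$\lambda$ from the $n$ values
$f(c_1),\ldots,f(c_n)$ in time polynomial in~$n$.
Conversely, these values can be computed from~$\lambda$
in time polynomial in~$n$.
\end{theorem}

The opening question is then settled by evaluating
$\chi_\lambda$ and $\chi_\mu$ at $c_1,\ldots,c_n$
and comparing the two lists.

Two other routes to the theorem of Chow and Paulhus are known.
Miller~\cite[Section~3]{miller} uses at most $n$ adaptive queries.
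He finds the principal hook lengths of~$\lambda$ by one recursion,
much as in~\cite{chow-paulhus},
and then finds the arm lengths from content sums by a second recursion.
His tools are the Murnaghan--Nakayama rule,
Frobenius's formula for the value on a transposition,
and, for answering the queries, the hook-length formula.

The other route is older than the question, and uses the same queries as ours.
Kramer~\cite{kramer} showed that the class sums of cycles generate the
center of the group algebra, which implies that an irreducible character
is determined by its values on cycles.
Wildon~\cite[Section~2]{wildon} gave a short proof.
Lee~\cite{lee} extended the result to other sets of classes
and applied it to the identification problem.
If one wants only the bound on the number of queries,
then Wildon's argument is about as brief as ours.
However, it proves uniqueness without producing the partition.
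To name~$\lambda$, one compares the answers with a table that has a row
for every partition of~$n$, computed by the Murnaghan--Nakayama rule and
the hook-length formula~\cite{wildon-labelling}.

The simplification offered here is that one classical identity,
Frobenius's formula for the value on a cycle, does all of these jobs.
Read in one direction, it answers the queries.
Read in the other, it gives the one-line
recursion~\eqref{eq:recursion}, which recovers~$\lambda$,
and the only thing to check is a leading term (Lemma~\ref{lem:coefficient}).
We need no border strips, hooks, or class sums.
The transposition formula used by Miller is the case $k=2$ of this identity,
and the derivation below is the same for every~$k$.

The triangularity behind our recursion is familiar in asymptotic
representation theory, where it takes the form
``the normalized character on a $k$-cycle is a $k$th power sum
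plus terms of lower degree.''
See Kerov and Olshanski~\cite{kerov-olshanski},
and Ivanov and Olshanski~\cite[Section~3]{ivanov-olshanski},
who derive it from the same formula of Frobenius.
Lemma~\ref{lem:coefficient} is a version of this fact
for coefficients in place of power sums.
Our contribution is to turn it into an identification algorithm.

Section~\ref{sec:background} recalls Frobenius's formula, with a proof,
and Section~\ref{sec:algorithm} proves Theorem~\ref{thm:main}.
Section~\ref{sec:fewer}, which is not needed for that proof,
shows that the first $2\lfloor\sqrt n\rfloor$ queries are enough.

\section{Background}
\label{sec:background}

Everything in this section is classical.
We write $(z)_k:=z(z-1)\cdots(z-k+1)$, with $(z)_0:=1$,
and $[M]\,F$ denotes the coefficient of a monomial~$M$ in~$F$.
Rational functions of~$z$ are always expanded in decreasing powers of~$z$,
that is, for large~$|z|$.

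\subsection{Partitions and Polynomials}

We pad each partition~$\lambda$ of~$n$ with zeros so that it has
exactly $n$ parts, $\lambda_1\ge\cdots\ge\lambda_n\ge0$.

\begin{definition}
Let $\ell_i:=\lambda_i+n-i$ for $1\le i\le n$, and let
\begin{equation*}
P_\lambda(z):=(z-\ell_1)(z-\ell_2)\cdots(z-\ell_n).
\end{equation*}
\end{definition}

Since $2n>\ell_1>\cdots>\ell_n\ge0$, we can recover $\lambda$
from~$P_\lambda$ by testing which of $0,1,\ldots,2n-1$ are roots.
For example, $\lambda=(3,1,0,0)$ has $\ell=(6,3,1,0)$ and
$P_\lambda(z)=z^4-10z^3+27z^2-18z$.

\begin{definition}
For a monic polynomial~$Q$ of degree~$n$ and for $1\le k\le n$, let
\begin{equation*}
R_k(Q):=[z^{-1}]\,\frac{(z)_k\,Q(z-k)}{Q(z)}.
\end{equation*}
\end{definition}

Computing $R_k(Q)$ takes one long division:
divide $(z)_k\,Q(z-k)$ by~$Q(z)$,
and take the coefficient of~$z^{n-1}$ in the remainder.

\subsection{Character Values on Cycles}

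Let $\Delta(x):=\prod_{1\le i<j\le n}(x_i-x_j)=\det(x_i^{n-j})$
and $p_k:=x_1^k+\cdots+x_n^k$.
For a vector $m=(m_1,\ldots,m_n)$ of nonnegative integers, put
$x^m:=\prod_i x_i^{m_i}$ and $m!:=\prod_i m_i!$.
We take one result from representation theory on trust,
namely Frobenius's original description of the irreducible characters
\cite{frobenius}, \cite[Section~4.1]{fulton-harris}.

\begin{theorem}
\label{thm:frobenius}
If $\pi\in S_n$ has cycle lengths $\alpha_1,\ldots,\alpha_s$,
fixed points included, then
$\chi_\lambda(\pi)=[x^\ell]\,\Delta(x)\,p_{\alpha_1}\cdots p_{\alpha_s}$.
\end{theorem}

Its specialization to cycles is also due to Frobenius;
see \cite[Section~I.7, Example~7]{macdonald}
or \cite[Exercise~4.17]{fulton-harris}.
We include the standard calculation to keep the paper self-contained.

\begin{lemma}
\label{lem:cycle}
We have $\chi_\lambda(c_1)=n!\,\Delta(\ell)/\ell!>0$, and for $1\le k\le n$,
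\begin{equation}
\label{eq:cycle}
R_k(P_\lambda)=-k\,(n)_k\,\frac{\chi_\lambda(c_k)}{\chi_\lambda(c_1)}.
\end{equation}
\end{lemma}

\begin{proof}
Row~$i$ of the determinant $\Delta(x)e^{p_1}=\det(x_i^{n-j}e^{x_i})$
involves only~$x_i$, so we may extract coefficients row by row:
\begin{equation*}
[x^m]\,\Delta(x)e^{p_1}
=\det\left(\frac{(m_i)_{n-j}}{m_i!}\right)=\frac{\Delta(m)}{m!}.
\end{equation*}
The last step uses column operations and the fact that
$(z)_{n-j}$ is monic of degree $n-j$.
Let $u_i$ be the $i$th unit vector.
By Theorem~\ref{thm:frobenius} and homogeneity,
\begin{align*}
\frac{\chi_\lambda(c_1)}{n!}
 &=[x^\ell]\,\Delta(x)e^{p_1}=\frac{\Delta(\ell)}{\ell!},\\
\frac{\chi_\lambda(c_k)}{(n-k)!}
 &=[x^\ell]\,p_k\,\Delta(x)e^{p_1}
 =\sum_{i=1}^n\frac{(\ell_i)_k\,\Delta(\ell-ku_i)}{\ell!},
\end{align*}
where an index with $\ell_i<k$ contributes zero, as it should.
Dividing, and writing $P=P_\lambda$, we get
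\begin{equation*}
(n)_k\,\frac{\chi_\lambda(c_k)}{\chi_\lambda(c_1)}
=\sum_{i=1}^n(\ell_i)_k\prod_{j\ne i}\frac{\ell_i-k-\ell_j}{\ell_i-\ell_j}
=-\frac1k\sum_{i=1}^n\frac{(\ell_i)_k\,P(\ell_i-k)}{P'(\ell_i)}.
\end{equation*}
The last sum is the sum of the residues of $(z)_k\,P(z-k)/P(z)$
at the simple roots of~$P$, and by partial fractions it equals~$R_k(P)$.
\end{proof}

\section{The Algorithm}
\label{sec:algorithm}

By Lemma~\ref{lem:cycle}, our queries tell us the numbers $R_k(P_\lambda)$.
We now read off the coefficients of~$P_\lambda$ from them,
starting at the top.

\subsection{Recovering One Coefficient}

\begin{lemma}
\label{lem:coefficient}
Let $1\le k\le n$, and let $P$ and $Q$ be monic polynomials of degree~$n$ with
$P-Q=az^{n-k}+(\text{terms of lower degree})$, where $a$ may be zero.
Then
\begin{equation*}
R_k(P)-R_k(Q)=k^2a.
\end{equation*}
\end{lemma}

\begin{proof}
Let $H:=P/Q=1+az^{-k}+O(z^{-k-1})$.
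Since $(z-k)^{-j}-z^{-j}=jk\,z^{-j-1}+O(z^{-j-2})$ for every~$j$,
and $Q(z-k)/P(z)=1+O(z^{-1})$, we have
\begin{align*}
\frac{P(z-k)}{P(z)}-\frac{Q(z-k)}{Q(z)}
&=\frac{Q(z-k)}{P(z)}\,\bigl(H(z-k)-H(z)\bigr)\\
&=k^2a\,z^{-k-1}+O(z^{-k-2}).
\end{align*}
Multiply by $(z)_k=z^k+O(z^{k-1})$ and take the coefficient of~$z^{-1}$.
\end{proof}

\subsection{Recovering the Partition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $P_\lambda=z^n+a_1z^{n-1}+\cdots+a_n$, and consider the truncations
$Q_k:=z^n+a_1z^{n-1}+\cdots+a_kz^{n-k}$.
Lemma~\ref{lem:coefficient}, applied to $P_\lambda$ and~$Q_{k-1}$,
combines with Equation~\eqref{eq:cycle} to give
\begin{equation}
\label{eq:recursion}
a_k=-\frac{(n)_k}{k}\cdot\frac{f(c_k)}{f(c_1)}-\frac{R_k(Q_{k-1})}{k^2}.
\end{equation}
The right-hand side involves only the oracle's answers
and $a_1,\ldots,a_{k-1}$.
Starting from $Q_0=z^n$, we therefore obtain $a_1,\ldots,a_n$ in turn.
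This gives $P_\lambda$, and hence~$\lambda$.
Conversely, if $\lambda$ is known, then Lemma~\ref{lem:cycle}
gives $f(c_1)$ as an explicit product and $f(c_k)$ in terms of $R_k(P_\lambda)$.

Both computations use polynomially many arithmetic operations,
so it remains to bound the numbers involved.
The character values are integers of absolute value at most~$n!$,
and $\Delta(\ell)$ and $\ell!$ have $O(n^2\log n)$ bits.
The coefficients of $P_\lambda$ and of its truncations are integers
of absolute value at most $\prod_i(1+\ell_i)\le(2n)^n$.
Thus each long division starts with integers of $O(n\log n)$ bits,
and each of its at most $n+1$ steps adds $O(n\log n)$ bits.
The running time is therefore polynomial in~$n$.
\end{proof}

For example, suppose that $n=4$ and the oracle answers $3,1,0,-1$.
Table~\ref{tab:example} shows the run.
The polynomial found is $z(z-1)(z-3)(z-6)$, so $\lambda=(3,1)$.

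\begin{table}[!ht]
\begin{center}
\begin{tabular}{c|r|r|l|r|r}
$k$ & $f(c_k)$ & $R_k(P_\lambda)$ & $Q_{k-1}$ & $R_k(Q_{k-1})$ & $a_k$\\
\hline
$1$ & $3$  & $-4$ & $z^4$                 & $6$    & $-10$\\
$2$ & $1$  & $-8$ & $z^4-10z^3$           & $-116$ & $27$\\
$3$ & $0$  & $0$  & $z^4-10z^3+27z^2$     & $162$  & $-18$\\
$4$ & $-1$ & $32$ & $z^4-10z^3+27z^2-18z$ & $32$   & $0$
\end{tabular}
\end{center}
\caption{Recovering the Partition $(3,1)$}
\label{tab:example}
\end{table}

\subsection{Distinguishing Two Characters}

The two lemmas also say exactly where to look for a disagreement.
Given distinct partitions $\lambda$ and~$\mu$ of~$n$, put
$k:=n-\deg(P_\lambda-P_\mu)$.
Then $R_k(P_\lambda)\ne R_k(P_\mu)$ by Lemma~\ref{lem:coefficient}.
By Equation~\eqref{eq:cycle}, the characters $\chi_\lambda$ and $\chi_\mu$
differ at the identity or at~$c_k$.

\section{Reducing the Number of Queries}
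\label{sec:fewer}

The polynomial $P_\lambda$ shares most of its roots with the known
polynomial~$(z)_n$.
We can therefore stop the recursion early and fill in the rest
by the classical device of Pad\'e approximation,
in the manner of Berlekamp--Welch decoding.

\begin{theorem}
\label{thm:fewer}
Let $n\ge2$ and $d:=\lfloor\sqrt n\rfloor$.
Then $\lambda$ can be computed from
$\chi_\lambda(c_1),\ldots,\chi_\lambda(c_{2d})$ in time polynomial in~$n$.
\end{theorem}

\begin{proof}
Note that $2d\le n$. Put $P:=P_\lambda$ and $E:=(z)_n$.
The first $2d$ steps of the recursion~\eqref{eq:recursion}
produce $Q:=Q_{2d}$, and $\deg(P-Q)<n-2d$
(the zero polynomial has degree~$-\infty$).

If $i>d$, then $\lambda_i\le n/i<i$, so $0\le\ell_i<n$.
Hence $G:=\prod_{i>d}(z-\ell_i)$, which has degree $n-d$,
divides both $P$ and~$E$.
We claim that for monic polynomials $A$ and~$B$ of degree~$d$,
\begin{equation}
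\label{eq:pade}
\deg(BQ-AE)<n-d\quad\Longleftrightarrow\quad BP=AE.
\end{equation}
Indeed, $B(P-Q)$ has degree less than $n-d$,
so the left-hand condition is equivalent to $\deg(BP-AE)<n-d$.
Since $BP-AE$ is a multiple of~$G$, this holds exactly when $BP-AE=0$.

The left-hand condition in~\eqref{eq:pade} is a system of linear equations
in the $2d$ lower coefficients of $A$ and~$B$,
and its entries are known integers of $O(n\log n)$ bits.
It has a solution, namely $A=P/G$ and $B=E/G$.
We find any rational solution by Gaussian elimination,
and then $P=AE/B$ by~\eqref{eq:pade}.
\end{proof}

\section{Concluding Remarks}

Chow and Paulhus observed that permutations with many fixed points
work well in practice, and suggested that they might lead to
an algorithm with far fewer queries.
Theorem~\ref{thm:fewer} bears this out.
It uses at most $2\sqrt n$ permutations, all chosen in advance,
and each of them moves at most $2\sqrt n$ points.

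Wildon~\cite[Section~2]{wildon} asked for the least size~$b_n$
of a subset of~$S_n$ on which no two irreducible characters agree,
and noted that Kramer's theorem gives $b_n\le n$.
Theorem~\ref{thm:fewer} gives $b_n\le2\lfloor\sqrt n\rfloor$.
We do not claim that this is the right order of growth.
Computations of Kemp and Ramgoolam~\cite{kemp-ramgoolam} show that
fewer cycles suffice for small~$n$,
and it would be interesting to know how many are needed in general.

\end{document}
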